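\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}

\def\F{\mathcal{F}}
\def\P{\mathcal{P}}
\def\E{\mathbb{E}}
\def\Sh{\operatorname{Sh}}
\def\VC{\operatorname{VC}}
\def\ExVC{\operatorname{ExVC}}
\def\IndMat{\operatorname{IndMat}}

\title{Short proofs of two results about the hypercube}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Answering a question of Frankl, Balogh, M\'esz\'aros and Wagner showed that the hypercube $Q_n$ contains $n^{(1+o(1))\binom nk}$ maximal families of VC dimension $k$ when $1\le k=n^{o(1)}$. We give a short self-contained proof, in which the upper bound comes from splitting a family in two.

The same authors bounded the integrity of the hypercube by
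$$I(Q_n)\le C\frac{2^n}{\sqrt n}\sqrt{\log n}.$$
We obtain this from an explicit set, the vertices with more than one nearest word in the Hadamard code, and a single count of edges. By a separate argument we also show that the bound is sharp up to the value of $C$.
\end{abstract}

\section{Introduction}

We write $\P(n)$ for the power set of $[n]=\{1,\dots,n\}$. The sets of size $k$ form the \emph{layer} $\binom{[n]}{k}$, and those of size at most $k$ form the family $\binom{[n]}{\le k}$, whose cardinality is denoted by $\binom{n}{\le k}$. Logarithms are natural.

Subsets of $[n]$ are identified with their indicator vectors in $\{0,1\}^n$, so the Hamming distance is $d(x,y)=|x\triangle y|$. Joining the pairs at distance one gives the hypercube $Q_n$. The purpose of this note is to simplify the proofs of the results of Balogh, M\'esz\'aros and Wagner~\cite{bmw} on this graph.

\subsection{Enumerative problems}

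A set $S\subseteq[n]$ is \emph{shattered} by $\F\subseteq\P(n)$ if each of its subsets has the form $B\cap S$ with $B\in\F$. The collection of shattered sets is $\Sh(\F)$, and the largest size of such a set is the \emph{VC dimension} $\VC(\F)$. The Sauer--Shelah lemma, in the form due to Pajor~\cite{pajor}, reads
\begin{equation}\label{sauer}
|\F|\le|\Sh(\F)|\le\binom{n}{\le\VC(\F)};
\end{equation}
its proof is recalled in Section~\ref{enum}. The family $\F$ is \emph{extremal} if the first inequality is an equality, and \emph{maximal} if both are.

Frankl~\cite{frankl} asked for the number $m(n,k)$ of maximal families of VC dimension $k$ in $\P(n)$. For fixed $k\ge2$, Alon, Moran and Yehudayoff~\cite{amy} determined $\log m(n,k)$ asymptotically up to a factor of $k+1$. This factor was removed in~\cite{bmw}.

\begin{theorem}[Balogh, M\'esz\'aros, Wagner]\label{count}
If $1\le k=n^{o(1)}$, then $m(n,k)=n^{(1+o(1))\binom nk}$.
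\end{theorem}

The condition $k\ge1$ is implicit in~\cite{bmw}, since $m(n,0)=2^n$. Two related quantities obey the same estimate. Denote by $\ExVC(n,k)$ the number of extremal families $\F\subseteq\P(n)$ with $\VC(\F)\le k$. Denote by $\IndMat(n,k)$ the number of matchings between $\binom{[n]}{k}$ and $\binom{[n]}{k+1}$ that are \emph{induced}, meaning that their vertices span no further edge of $Q_n$.

\begin{theorem}[Balogh, M\'esz\'aros, Wagner]\label{chain}
If $1\le k=n^{o(1)}$, then
$$n^{(1+o(1))\binom nk}\le\IndMat(n,k)\le m(n,k)\le\ExVC(n,k)\le n^{(1+o(1))\binom nk}.$$
\end{theorem}

For the lower bound we keep the construction of~\cite{bmw}; the simplification is in the upper bound. Following~\cite{amy}, the proof in~\cite{bmw} combines two outside results: the connectivity of extremal families (see~\cite{greco}), and a bound on the number of connected subgraphs in a graph of bounded degree. We use neither. The splitting step that proves~\eqref{sauer} leads directly to the Catalan recurrence.

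\subsection{The integrity of $Q_n$}

Barefoot, Entringer and Swart~\cite{bes} defined the \emph{integrity} of a graph $G$ as
$$I(G)=\min_{S\subseteq V(G)}\bigl(|S|+m(G\setminus S)\bigr),$$
where $m(G\setminus S)$ is the largest order of a component of $G\setminus S$. Beineke, Goddard, Hamburger, Kleitman, Lipman and Pippert~\cite{beineke} placed $I(Q_n)$ between constant multiples of $2^n/\sqrt n$ and $2^n\log n/\sqrt n$. The second result of~\cite{bmw} improves their upper bound.

\begin{theorem}[Balogh, M\'esz\'aros, Wagner]\label{upper}
For an absolute constant $C$ and all $n\ge2$,
$$I(Q_n)\le C\frac{2^n}{\sqrt n}\sqrt{\log n}.$$
\end{theorem}

The original proof removes Hamming spheres one at a time, choosing each center by averaging. The radius is defined by an implicit equation, and most of the work goes into two-sided estimates for the sizes of the corresponding ball and sphere. We delete one explicit set, and the only estimate we need is Chernoff's bound. The proof gives $C=9$.

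We add a matching lower bound, which to our knowledge is new. It is not used in the proofs of the other theorems.

\begin{theorem}\label{lower}
For an absolute constant $c>0$ and all $n\ge2$,
$$I(Q_n)\ge c\frac{2^n}{\sqrt n}\sqrt{\log n}.$$
\end{theorem}

Section~\ref{enum} deals with Theorems~\ref{count} and~\ref{chain}, Section~\ref{uppersec} with Theorem~\ref{upper}, and Section~\ref{lowersec} with Theorem~\ref{lower}.

\section{The proofs of Theorems~\ref{count} and~\ref{chain}}\label{enum}

We begin with the construction from~\cite{bmw}.

\begin{prop}\label{construction}
For $1\le k=n^{o(1)}$ we have $n^{(1-o(1))\binom nk}\le\IndMat(n,k)\le m(n,k)$.
\end{prop}

\begin{proof}
Put $t=\lfloor n/(k\log n)\rfloor=n^{1-o(1)}$. Match each $k$-set $A$ disjoint from $[t]$ to any one of the $t$ sets $A\cup\{i\}$ with $i\in[t]$. The result is an induced matching, because $A$ is the only $k$-subset of $A\cup\{i\}$ that avoids $[t]$. The proportion of $k$-sets meeting $[t]$ is at most $kt/n=o(1)$, so we get $t^{(1-o(1))\binom nk}$ matchings.

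Now take any induced matching, with edges $A_j\subset B_j$, and replace every $A_j$ by $B_j$ in $\binom{[n]}{\le k}$. The new family has size $\binom n{\le k}$ and determines the matching. A shattered set is contained in a member, so one of size greater than $k$ would be some $B_j$. But $B_j$ is the only member containing $A_j$, so no member meets $B_j$ in exactly $A_j$. By~\eqref{sauer}, the family is maximal of VC dimension $k$.
\end{proof}

To \emph{split} a family $\F$ along a coordinate $i$ is to divide it into the parts $\F_0=\{A\in\F:i\notin A\}$ and $\F_1=\{A\in\F:i\in A\}$. A set $S$ shattered by either part avoids $i$ and is shattered by $\F$. If both parts shatter $S$, then $\F$ also shatters $S\cup\{i\}$. Therefore
\begin{equation}\label{split}
|\Sh(\F)|\ge|\Sh(\F_0)|+|\Sh(\F_1)|.
\end{equation}
Any family with at least two members can be split into nonempty parts, so induction on $|\F|$ gives $|\Sh(\F)|\ge|\F|$. This is the usual proof of~\eqref{sauer}. Applying that inequality to $\F_0$ and $\F_1$ in~\eqref{split}, we also get the well-known fact that \emph{both parts of an extremal family are extremal}.

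\begin{prop}\label{catalan}
For $s\ge1$, each vertex of $Q_n$ belongs to at most $(4n)^{s-1}$ extremal families of size $s$.
\end{prop}

\begin{proof}
Let $a_s$ be the largest number of extremal families of size $s$ containing a given vertex; thus $a_1=1$. Suppose that $\F$ is extremal, $|\F|=s\ge2$ and $x\in\F$.

We first find a neighbor of $x$ in $\F$. As long as there are two members other than $x$, split along a coordinate in which they differ and keep the part containing $x$. Exactly one of the two survives, so the process ends with an extremal family $\{x,y\}$ of size two. This family shatters $1+d(x,y)$ sets, whence $d(x,y)=1$.

Now split the original $\F$ along the coordinate in which $x$ and $y$ differ. This writes $\F$ as the disjoint union of an extremal family containing $x$ and one containing $y$. Given $x$ there are $n$ possibilities for $y$, so
$$a_s\le n\sum_{j=1}^{s-1}a_ja_{s-j}.$$
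Comparing with the Catalan recurrence, we obtain $a_s\le n^{s-1}\cdot\frac1s\binom{2s-2}{s-1}\le(4n)^{s-1}$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{count} and~\ref{chain}]
Let $M=\binom n{\le k}$. Since $1\le k=o(n)$, we have $M\ge n$ and $M=(1+o(1))\binom nk$. Maximal families are extremal, and by~\eqref{sauer} every family counted by $\ExVC(n,k)$ has at most $M$ members. Allowing for the empty family, Proposition~\ref{catalan} gives
$$m(n,k)\le\ExVC(n,k)\le1+2^n\sum_{s=1}^{M}(4n)^{s-1}\le(8n)^M=n^{(1+o(1))\binom nk}.$$
Proposition~\ref{construction} supplies the remaining inequalities.
\end{proof}

\section{The proof of Theorem~\ref{upper}}\label{uppersec}

Suppose for now that $n=2^r\ge4$, and index the coordinates by $\mathbb F_2^r$. The \emph{Hadamard code} $H\subseteq\{0,1\}^n$ consists of the $n$ linear maps $\mathbb F_2^r\to\mathbb F_2$. It is closed under addition modulo $2$, and any two of its words are at distance $n/2$. Call a vertex a \emph{tie} if it has more than one nearest codeword, and let $S$ be the set of ties. This is the set we delete. We bound its size at the end of the section.

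\begin{lemma}\label{ties}
We have $|S|/2^n\le4\sqrt{(\log n)/n}+2/n$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{upper}]
All codewords have even weight, so their distances from a given vertex have the same parity. Hence, if $x\notin S$ has nearest codeword $h$, every other codeword is farther from $x$ by at least $2$. It follows that $h$ is still a nearest codeword at each neighbor of $x$. Thus every component of $Q_n\setminus S$ lies in one of the sets
$$V_h=\{x: h\text{ is the unique nearest codeword to }x\},\qquad h\in H.$$
These $n$ sets are disjoint and $V_h=V_0+h$, so each has at most $2^n/n$ elements. By Lemma~\ref{ties},
$$\frac{I(Q_n)}{2^n}\le4\sqrt{\frac{\log n}{n}}+\frac3n\le6\sqrt{\frac{\log n}{n}}.$$

Deleting the same set from both halves of $Q_{n+1}$ shows that $I(Q_{n+1})\le2I(Q_n)$ for all $n$. So for general $n\ge4$ we may round $n$ down to a power of two, losing a factor of at most $\sqrt2$. This proves the theorem with $C=9$, the cases $n=2,3$ being trivial.
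\end{proof}

The lemma holds because a tie has many extra edges leading towards the code. Tillich and Z\'emor~\cite{tz} use the distance of a code in a similar way, to show that boundary points of a decoding region have many neighbors outside it.

\begin{proof}[Proof of Lemma~\ref{ties}]
Let $D(x)$ be the distance from $x$ to $H$, and say that an edge $xy$ \emph{descends from} $x$ if $D(y)<D(x)$. If $h$ is a nearest codeword to $x$, then each of the $D(x)$ coordinates in $x\triangle h$ gives such an edge. If $h'$ is a second nearest codeword, the number of such edges is at least
$$|(x\triangle h)\cup(x\triangle h')|=\frac{d(x,h)+d(x,h')+d(h,h')}{2}=D(x)+\frac n4.$$
None of the $n2^{n-1}$ edges descends from both of its ends, so
\begin{equation}\label{edges}
\frac n4|S|\le\sum_{x}\Bigl(\frac n2-D(x)\Bigr).
\end{equation}
By Chernoff's bound, the proportion of vertices within distance $n/2-a$ of a given vertex is at most $e^{-2a^2/n}$ for $a\ge0$. Take $a=\sqrt{n\log n}$ and sum over the $n$ codewords: at most $2^n/n$ terms in~\eqref{edges} exceed $\sqrt{n\log n}$. No term exceeds $n/2$, so the sum is at most $2^n(\sqrt{n\log n}+1/2)$.
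\end{proof}

\section{The proof of Theorem~\ref{lower}}\label{lowersec}

The idea is to apply an isoperimetric inequality inside a random subcube of dimension about $n/\log n$. This way of gaining the square root of a logarithm is taken from Eldan, Kindler, Lifshitz and Minzer~\cite{eklm}. We need two classical facts, in which $\mu$ denotes the uniform probability measure on the cube in question.

First, for $A\subseteq V(Q_d)$ let $\partial A$ be the set of vertices outside $A$ with a neighbor in $A$. Then
\begin{equation}\label{iso}
\mu(A)(1-\mu(A))\le\sqrt d\,\mu(\partial A).
\end{equation}
Indeed, let $g(x)$ be the number of neighbors of $x$ in $A$ if $x\notin A$, and $0$ otherwise. Talagrand~\cite{talagrand} proved that $\E\sqrt g\ge\sqrt2\,\mu(A)(1-\mu(A))$, and $g$ is at most $d$ and vanishes outside $\partial A$.

Second, let $R\subseteq[n]$ contain each element independently with probability $p$. Let $x$ be a uniformly random vertex of $Q_n$, and obtain $y$ from $x$ by resampling the coordinates in $R$ uniformly. The small-set expansion theorem~\cite[Section~9.5]{odonnell} says that for every $K\subseteq V(Q_n)$,
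\begin{equation}\label{sse}
\Pr(x,y\in K)\le\mu(K)^{2/(2-p)}\le\mu(K)^{1+p/2}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{lower}]
We may assume that $n$ is large. Let $S$ attain the minimum in the definition of $I(Q_n)$. By Theorem~\ref{upper}, we have $\mu(S)\le1/8$, and $\mu(K)\le n^{-1/4}$ for every component $K$ of $Q_n\setminus S$.

Choose $R,x,y$ as above with $p=8/\log n$. Summing~\eqref{sse} over the components shows that $x$ and $y$ lie in a common component with probability at most $n^{-p/8}=1/e$. So they lie in two different components with probability at least $1-2\mu(S)-1/e\ge1/4$. Select each component independently with probability $1/2$, and let $A$ be the union of those selected. Then $\Pr(x\in A,\ y\notin A)\ge1/16$, and we fix a choice of $A$ for which this inequality still holds.

Given $R$ and the coordinates of $x$ outside $R$, the vertices $x$ and $y$ are independent and uniform in a subcube $Q$ of dimension $|R|$. The boundary of $A\cap Q$ in $Q$ is contained in $S$. By~\eqref{iso}, the conditional probability that $x\in A$ and $y\notin A$ is therefore at most $\sqrt{|R|}\,|S\cap Q|/|Q|$. For each fixed $R$, the average of $|S\cap Q|/|Q|$ is $\mu(S)$. Hence
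$$\frac1{16}\le\mu(S)\,\E\sqrt{|R|}\le\mu(S)\sqrt{pn}=\mu(S)\sqrt{\frac{8n}{\log n}}.$$
Since $I(Q_n)\ge2^n\mu(S)$, the theorem follows.
\end{proof}

\end{document}
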